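\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\numberwithin{equation}{section}

\begin{document}

\title{\bf On finite Morse index solutions to the quadharmonic and polyharmonic Lane-Emden equations: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the Luo-Wei-Zou classification of stable and finite Morse index solutions of
\[
\Delta^4u=|u|^{p-1}u\quad\hbox{in }\R^n
\]
below the Joseph-Lundgren exponent. One weighted integral estimate replaces the monotonicity formula, the study of homogeneous solutions and the blow-down analysis. The same proof covers $(-\Delta)^m$ for every integer $m\ge1$, in every dimension.
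\end{abstract}

\section{Main results and background}

Luo, Wei and Zou \cite{LWZ4} classified the finite Morse index solutions of the quadharmonic Lane-Emden equation, which is the case $m=4$ of
\begin{equation}\label{LE}
(-\Delta)^mu=|u|^{p-1}u\quad\hbox{in }\R^n,\qquad p>1.
\end{equation}
Our purpose is to prove their theorems by a direct argument. The value of $m$ plays no role in it, so we let $m\ge1$ be any integer. Solutions are of class $C^{2m}(\R^n)$. They may change sign, and nothing is assumed about their growth.

Let $\nabla^j\varphi$ be the tensor of all derivatives $\partial_{i_1}\cdots\partial_{i_j}\varphi$, and set
\[
Q_u(\varphi):=\int_{\R^n}|\nabla^m\varphi|^2-p\int_{\R^n}|u|^{p-1}\varphi^2,\qquad\varphi\in C_c^\infty(\R^n).
\]
For $m=4$ the first integral equals $\int|\Delta^2\varphi|^2$. We call $u$ \emph{stable outside a compact set} $\Theta$ if $Q_u\ge0$ on $C_c^\infty(\R^n\setminus\Theta)$, and hence, by mollification, on $C_c^m(\R^n\setminus\Theta)$. We call $u$ \emph{stable} if one can take $\Theta=\emptyset$. The \emph{Morse index} is the supremum of the dimensions of the subspaces on which $Q_u$ is negative definite. If it is finite, then $u$ is stable outside a compact set, for otherwise $Q_u$ would be negative at infinitely many test functions with disjoint supports. These hypotheses are implied by those of \cite{LWZ4}, where the test functions lie in $H^4$.

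Put $p_S:=\frac{n+2m}{n-2m}$ if $n>2m$, and $p_S:=\infty$ otherwise. The Joseph-Lundgren exponent $p_c=p_c(n,m)$ is defined in \eqref{pc} below.

\begin{theorem}\label{th1}
For $1<p<p_c$, the only stable solution of \eqref{LE} is $u\equiv0$.
\end{theorem}

\begin{theorem}\label{th2}
Suppose that a solution $u$ of \eqref{LE} has finite Morse index or, more generally, is stable outside a compact set.
\begin{itemize}
\item[(1)] If $1<p<p_S$, then $u\equiv0$.
\item[(2)] If $p_S<p<p_c$, then $u\equiv0$.
\item[(3)] If $p=p_S$, then
\[
\int_{\R^n}|\nabla^mu|^2=\int_{\R^n}|u|^{p+1}<+\infty.
\]
For even $m$, both integrals are also equal to $\int_{\R^n}|\Delta^{m/2}u|^2$.
\end{itemize}
\end{theorem}

We now define $p_c$. If $n\le2m$, then $p_c:=\infty$. If $n>2m$, let $\mu:=\frac{n-2m}2$ and
\[
H(a):=\prod_{j=0}^{m-1}\big((\mu+2j+1)^2-a^2\big),\qquad
\Lambda:=\prod_{j=0}^{m-1}(\mu+2j)^2.
\]
The even function $H$ is strictly decreasing on $[0,\mu+1]$, and $H(1)>\Lambda>0=H(\mu+1)$. So $H(d)=\Lambda$ for exactly one $d\in(1,\mu+1)$, and we set
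\begin{equation}\label{pc}
p_c:=\begin{cases}
\infty&\hbox{if }d\ge\mu-1,\\[3pt]
\dfrac{n+2m-2-2d}{n-2m-2-2d}&\hbox{if }d<\mu-1.
\end{cases}
\end{equation}
Note that $p_c>p_S$ when $n>2m$.

\begin{remark}
For $m=4$, \eqref{pc} is the exponent of \cite{LWZ4}: it is $\infty$ for $n\le17$ and $\frac{n+6-2d}{n-10-2d}$ for $n\ge18$ (see Remark \ref{m4}). Thus the case $m=4$ of Theorems \ref{th1} and \ref{th2} gives Theorems 1.1 and 1.2 of \cite{LWZ4} in full. The exponent $p_c$ is the one at which the radial singular solution becomes stable; see \cite{LWZ4,LWZm}.
\end{remark}

We turn to the background. For $m=1$ the exponent $p_c$ goes back to Joseph and Lundgren \cite{JL}, and the classification is due to Farina \cite{F}, who tested stability with powers of $u$. D\'avila, Dupaigne, Wang and Wei \cite{DDWW} settled $m=2$ by a monotonicity formula and a blow-down analysis. Luo, Wei and Zou carried out this program for $m=3$ in \cite{LWZ3} and for $m=4$ in \cite{LWZ4}. Their later unified treatment \cite{LWZh,LWZm} covers $m=3,4$ in all dimensions and $m\ge5$ in large dimensions. On that route one has to derive a monotonicity formula, determine the sign of its derivative, classify the homogeneous stable solutions, and obtain pointwise decay from a doubling lemma. We need none of these steps. As far as we know, the removal of the restriction on $n$ for $m\ge5$ is new.

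Two recent papers on other equations are closest to our method. Li, Yang and Zhou \cite[Proposition 2.1]{LYZ} proved a sharp comparison inequality for Riesz energies with power weights, and used it to control the nonlocal term in the second variation for the Hartree equation. Inequality \eqref{power} below is a special case of theirs. We include a proof, which is elementary in this case because the symbol is a polynomial. Li, Lu and Zhang \cite{LLZ} obtained the sharp classification of positive stable solutions of the H\'enon-Lane-Emden system. They use a dual form of stability and, as we do, conclude from finite energy and the Pohozaev identity. Their sharp estimate is a different one, which uses the positivity of the solution and the maximum principle.

The point of the present paper is that the comparison inequality, applied to the fundamental solution of $(-\Delta)^m$ itself, already gives the sharp Liouville theorem. Let $\E$ be the corresponding Riesz energy, $w=\min\{1,|x|^{-\sigma}\}$ and $g=|u|^pw$. For a stable solution with $p\ge p_S$ we shall see that
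\[
\int|u|^{p+1}w^2\le\E(wg,g/w)\le\kappa(\sigma)\,\E(g,g)\le\frac{\kappa(\sigma)}p\int|u|^{p+1}w^2,
\]
by the equation, the comparison inequality and stability, in that order. When $p<p_c$, one can choose $\sigma$ so that the integrals converge and $\kappa(\sigma)<p$. The last inequality is a form of the Birman-Schwinger principle. The use of truncated weights is in the spirit of Agmon's decay estimates \cite{A}.

Section 2 contains the weighted inequality, and Section 3 relates its constant to $p_c$. The energy estimates and Theorem \ref{th1} are proved in Section 4, and Theorem \ref{th2} in Section 5. Throughout,
\[
k:=\frac{2m}{p-1},\qquad\mu:=\frac{n-2m}2,\qquad\delta:=\mu-k.
\]
Thus $kp=k+2m$ and $2\delta=n-k(p+1)$, and $\delta<0$ if and only if $p<p_S$. Balls $B_R$ are centered at $0$, and integrals with no domain are over $\R^n$. We fix $\eta\in C_c^\infty(B_2)$ with $0\le\eta\le1$ and $\eta=1$ on $B_1$, and write $\eta_R(x):=\eta(x/R)$.

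\section{A weighted inequality for the Riesz energy}

In this section $n>2m$. Let $G(x)=c_{n,m}|x|^{2m-n}$, with $c_{n,m}>0$, be the fundamental solution of $(-\Delta)^m$. For measurable $f,g\ge0$ set
\[
\E(f,g):=\iint G(x-y)f(x)g(y)\,dx\,dy,\qquad\E(g):=\E(g,g).
\]
Suppose that $g\ge0$ is bounded with compact support. Then $\psi=G*g$ is of class $C^m$, and $|\nabla^j\psi|\le C(1+|x|)^{-2\mu-j}$ for $0\le j\le m$. Hence
\begin{equation}\label{cut}
\nabla^m(\eta_R\psi)\to\nabla^m\psi\quad\hbox{in }L^2(\R^n)\hbox{ as }R\to\infty,
\end{equation}
and consequently
\begin{equation}\label{pot}
\int|\nabla^m\psi|^2=\E(g),\qquad\int\frac{\psi^2}{|x|^{2m}}\le C(n,m)\,\E(g).
\end{equation}
For the identity, test $(-\Delta)^m\psi=g$ with $\eta_R\psi$. For the inequality, apply Hardy's inequality
\[
\int|x|^{-2j}\varphi^2\le\frac4{(n-2j)^2}\int|x|^{2-2j}|\nabla\varphi|^2,\qquad\varphi\in C_c^1(\R^n),
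\]
to the components of $\nabla^{m-j}(\eta_R\psi)$ for $j=m,\dots,1$.

For integers $\ell\ge0$ and for $0\le\sigma<\mu$, define
\[
P_\ell(z):=\prod_{j=0}^{m-1}\big((\mu+\ell+2j)^2-z^2\big),\qquad
\kappa(\sigma):=\frac{\Lambda}{P_0(\sigma)}=\prod_{j=0}^{m-1}\Big(1-\frac{\sigma^2}{(\mu+2j)^2}\Big)^{-1}.
\]

\begin{theorem}\label{weight}
Let $0\le\sigma<\mu$, $\lambda>0$ and $w(x)=\min\{1,(\lambda/|x|)^\sigma\}$. Then, for every measurable $g\ge0$,
\begin{equation}\label{key}
\E(wg,g/w)\le\kappa(\sigma)\,\E(g).
\end{equation}
\end{theorem}

\begin{proof}
Symmetrizing in $x$ and $y$ gives
\[
\E(wg,g/w)=\iint G(x-y)g(x)g(y)\cosh\Big(\log\frac{w(x)}{w(y)}\Big)\,dx\,dy.
\]
Since $\log w$ is a $\sigma$-Lipschitz function of $\log|x|$, the right side can only increase when $w$ is replaced by $|x|^\sigma$. It is therefore enough to show that
\begin{equation}\label{power}
\E(|x|^\sigma g,|x|^{-\sigma}g)\le\kappa(\sigma)\,\E(g).
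\end{equation}
We may assume that $g\in C_c^\infty(\R^n\setminus\{0\})$. Indeed, mollification and dominated convergence then give \eqref{power} for bounded $g$ with compact support in $\R^n\setminus\{0\}$, and monotone convergence gives the general case.

We separate variables, as is customary for Hardy-Rellich inequalities (see \cite{Y}). Write $x=r\theta$ with $r=e^t$ and $\theta\in S^{n-1}$. If $Y(\theta)$ is a spherical harmonic of degree $\ell$, then
\[
-\Delta(r^{-a}Y)=(\ell+a)(\ell+n-2-a)\,r^{-a-2}Y.
\]
Applying this $m$ times, starting from $a=\mu-z$, gives $(-\Delta)^m(r^{z-\mu}Y)=P_\ell(z)r^{z-\mu-2m}Y$. Equivalently, for smooth $h$,
\begin{equation}\label{sep}
(-\Delta)^m\big(r^{-\mu-\sigma}h(t)Y\big)=r^{-\mu-\sigma-2m}\big(P_\ell(\partial_t-\sigma)h\big)Y.
\end{equation}
Define $v(t,\theta)$ and $\phi(t,\theta)$ by
\[
g=r^{-\mu-2m}v,\qquad G*(|x|^{-\sigma}g)=r^{-\mu-\sigma}\phi.
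\]
The potential is smooth on $\R^n$, and its $j$-th derivatives are $O(r^{-2\mu-j})$ at infinity. As $\sigma<\mu$, the function $\phi$ and its $t$-derivatives decay exponentially as $t\to\pm\infty$. Let $v_Y(t)$ and $\phi_Y(t)$ be the coefficients of $v$ and $\phi$ in a real orthonormal basis $\{Y\}$ of spherical harmonics. By \eqref{sep}, $P_\ell(\partial_t-\sigma)\phi_Y=v_Y$, where $\ell$ is the degree of $Y$. Since $2\mu+2m=n$, Plancherel's theorem in $t$ yields
\begin{equation}\label{planch}
\E(|x|^\sigma g,|x|^{-\sigma}g)=\int_{\R\times S^{n-1}}v\phi\,dt\,d\theta
=\sum_Y\int_\R\frac{|\widehat{v_Y}(\xi)|^2}{P_\ell(i\xi-\sigma)}\,d\xi.
\end{equation}
For $b=\mu+\ell+2j$, bounding the modulus from below by the real part gives
\[
\big|b^2-(i\xi-\sigma)^2\big|\ge b^2+\xi^2-\sigma^2\ge\Big(1-\frac{\sigma^2}{(\mu+2j)^2}\Big)(b^2+\xi^2).
\]
Taking the product over $j$, we get $|P_\ell(i\xi-\sigma)|\ge P_\ell(i\xi)/\kappa(\sigma)>0$. Now \eqref{power} follows by comparing \eqref{planch} with the same formula for $\sigma=0$.
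\end{proof}

\section{On the Joseph-Lundgren exponent}

The hypothesis $p<p_c$ enters only through the next lemma.

\begin{lemma}\label{JL}
If $p_S\le p<p_c$, then there is $\sigma\in(\delta,\mu)$ such that $\kappa(\sigma)<p$.
\end{lemma}

\begin{proof}
Here $0\le\delta<\mu$ and $p=\frac{k+2m}k=\frac{\mu+2m-\delta}{\mu-\delta}$. Hence
\begin{equation}\label{pP}
pP_0(\delta)=\prod_{j=0}^{m-1}(\mu+2j+2-\delta)(\mu+2j+\delta)=H(\delta-1).
\end{equation}
By \eqref{pc}, $p<p_c$ means that $k>\mu-1-d$, that is, $\delta-1<d$. Also $\delta-1\ge-1>-d$. So $H(\delta-1)>H(d)=\Lambda$, which says that $\kappa(\delta)<p$. By continuity, any $\sigma$ slightly larger than $\delta$ will do.
\end{proof}

\begin{remark}\label{m4}
Let $m=4$ and $n\ge9$. In the notation of \cite[Section 8]{LWZ4} we have $J_0=P_0(\delta)$ and $q_0=\Lambda$. By \eqref{pP}, $H(d)=\Lambda$ is the equation $pJ_0=q_0$ at $k=\frac{n-10}2-d$. This is the quartic equation in $d^2$ which is solved there by radicals to obtain $d(n)$ and $p_c(n)$. Moreover, $p_c=\infty$ exactly when
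\[
\frac{\Lambda}{H(\mu-1)}=\frac{n^2(n+4)^2}{98304}\cdot\frac{n-8}{n-6}\cdot\frac{n-4}{n-2}\le1.
\]
This quotient increases with $n$. It equals $\frac{14911533}{16220160}<1$ at $n=17$ and $\frac{21954240}{18874368}>1$ at $n=18$.
\end{remark}

\section{Energy estimates and stable solutions}

From now on $u$ is a solution of \eqref{LE} which is stable outside a compact set $\Theta\subset B_{R_0}$. Put
\[
A_R:=\{R\le|x|\le2R\},\qquad A_R^*:=\{R/2<|x|<4R\},
\]
\[
e(R):=\int_{A_R}\Big(|u|^{p+1}+\sum_{j=0}^mR^{2j-2m}|\nabla^ju|^2\Big).
\]

\subsection{Energy estimates}

The first lemma is the usual cut-off estimate; compare \cite{WY,LWZ4,H}.

\begin{lemma}\label{cacc}
There is $C=C(n,m,p)$ such that, for $R\ge2R_0$,
\begin{equation}\label{e}
e(R)\le CR^{-2m}\int_{A_R^*}u^2\qquad\hbox{and}\qquad e(R)\le CR^{2\delta}.
\end{equation}
If $u$ is stable, then also $\int_{B_R}|u|^{p+1}\le CR^{2\delta}$.
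\end{lemma}

\begin{proof}
Replacing $u$ by $R^ku(Rx)$, we may assume that $R=1$ and that $Q_u\ge0$ on $C_c^m(A_1^*)$. Take $\zeta\in C_c^\infty(A_1^*)$ with $0\le\zeta\le1$ and $\zeta=1$ on $A_1$. Fix an integer $N\ge m\frac{p+1}{p-1}$, and set
\[
J:=\int|u|^{p+1}\zeta^{2N},\qquad X_j:=\|\zeta^{N-m+j}\nabla^ju\|_{L^2},\qquad S:=\sum_{j=0}^{m-1}X_j.
\]
One integration by parts gives $X_j^2\le CX_{j-1}(X_j+X_{j+1})$ for $1\le j<m$. By Young's inequality and induction on $j$, we get $X_j\le\varepsilon X_{j+1}+C_\varepsilon X_0$ for every $\varepsilon>0$. Hence
\begin{equation}\label{interp}
S\le\varepsilon X_m+C_\varepsilon X_0\qquad\hbox{for every }\varepsilon>0.
\end{equation}
Test \eqref{LE} with $u\zeta^{2N}$, and use $Q_u(u\zeta^N)\ge0$. By the Leibniz rule,
\begin{align*}
J&=\int\nabla^mu\cdot\nabla^m(u\zeta^{2N})\ge X_m^2-CX_mS,\\
pJ&\le\int|\nabla^m(u\zeta^N)|^2\le(X_m+CS)^2.
\end{align*}
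As $p>1$, these imply $X_m\le CS$. With \eqref{interp} we obtain
\[
e(1)\le J+\sum_{j=0}^mX_j^2\le CX_0^2,
\]
which gives the first estimate. Since $(N-m)(p+1)\ge2N$, H\"older's inequality yields $X_0^2\le CJ^{2/(p+1)}\le C(X_0^2)^{2/(p+1)}$. So $X_0\le C$, which gives the second estimate. If $u$ is stable, the same argument applies with $\zeta=\eta$.
\end{proof}

\begin{lemma}\label{rep}
If $n>2m$, then
\begin{equation}\label{M}
M:=\int|u|^p(1+|x|)^{2m-n}<\infty\qquad\hbox{and}\qquad|u|\le G*|u|^p\ \hbox{ in }\R^n.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{e} and H\"older's inequality, for $R\ge2R_0$,
\[
R^{-n}\int_{A_R}|u|\le CR^{-k},\qquad R^{2m-n}\int_{A_R}|u|^p\le CR^{2m-kp}=CR^{-k}.
\]
Summing the second bound over dyadic $R$ shows that $M<\infty$. Fix $x$ and let $R>2|x|+2R_0$. Then $(-\Delta)^m\big(\eta_RG(x-\cdot)\big)$ is the sum of the Dirac mass at $x$ and a function which is supported in $A_R$ and bounded by $CR^{-n}$. Pairing with $u$ gives
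\[
\int\eta_R(y)G(x-y)\,|u(y)|^{p-1}u(y)\,dy=u(x)+O(R^{-k}).
\]
Take absolute values and let $R\to\infty$.
\end{proof}

\subsection{The weighted estimate and the proof of Theorem \ref{th1}}

\begin{theorem}\label{main}
Let $p_S\le p<p_c$. Then $\int|x|^{-2m}u^2<\infty$. If $u$ is stable, then $u\equiv0$.
\end{theorem}

\begin{proof}
If $u$ is stable, put $\Omega:=\R^n$ and $\chi:=1$. Otherwise put $\Omega:=\R^n\setminus B_{4R_0}$ and $\chi:=1-\eta_{R_0}$. Take $\sigma$ from Lemma \ref{JL} and write $\kappa=\kappa(\sigma)<p$. For $\lambda>0$ let
\[
w:=\min\{1,(\lambda/|x|)^\sigma\},\qquad g:=|u|^pw\mathbf 1_\Omega,\qquad I:=\int_\Omega|u|^{p+1}w^2.
\]
Since $\sigma>\delta$, summing \eqref{e} over dyadic annuli shows that $I<\infty$. We claim that
\begin{equation}\label{two}
I\le\kappa\,\E(g)+C_1\qquad\hbox{and}\qquad\E(g)\le\frac Ip+C_2,
\end{equation}
where $C_1$ and $C_2$ do not depend on $\lambda$, and both vanish if $u$ is stable.

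\medskip
\noindent{\bf Step 1: the equation.}
Let $f:=|u|^p\mathbf 1_{\R^n\setminus\Omega}$ and $C_1:=\E(|u|^p,f)$. As $f$ is bounded with compact support, $G*f\le C(1+|x|)^{2m-n}$, so $C_1\le CM<\infty$. In the stable case $f=0$ and $C_1=0$. We have $|u|^p=g/w+f$ and $wg\le|u|^p$. Thus \eqref{M} and Theorem \ref{weight} give
\[
I=\int wg\,|u|\le\E(wg,|u|^p)\le\E(wg,g/w)+C_1\le\kappa\,\E(g)+C_1.
\]

\noindent{\bf Step 2: stability.}
For $T>0$ let $g_T:=g\mathbf 1_{B_T}$ and $\psi:=G*g_T$. In the inequality $Q_u(\eta_R\chi\psi)\ge0$ let $R\to\infty$. By \eqref{cut} and Fatou's lemma,
\[
p\int_\Omega|u|^{p-1}\psi^2\le\int|\nabla^m(\chi\psi)|^2.
\]
In the stable case the right side equals $\E(g_T)$, by \eqref{pot}. In the other case $\chi=1$ outside $B_{2R_0}$, while for $x\in B_{2R_0}$ and $0\le j\le m$,
\[
|\nabla^j\psi(x)|\le C\int_{|y|\ge4R_0}|y|^{2m-n-j}|u(y)|^p\,dy\le CM.
\]
So in both cases
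\begin{equation}\label{stab}
p\int_\Omega|u|^{p-1}\psi^2\le\E(g_T)+C_2,
\end{equation}
with $C_2$ independent of $\lambda$ and $T$, and $C_2=0$ if $u$ is stable. On $\Omega$ we have
\[
2g_T\psi\le2|u|^pw\psi\le\frac1p|u|^{p+1}w^2+p|u|^{p-1}\psi^2.
\]
Integrating over $\Omega$ and using \eqref{stab}, we get $2\E(g_T)\le I/p+\E(g_T)+C_2$. Subtract the finite number $\E(g_T)$ and let $T\to\infty$. This completes the proof of \eqref{two}.

\medskip
\noindent{\bf Step 3: conclusion.}
Since $I<\infty$, \eqref{two} gives
\[
\Big(1-\frac\kappa p\Big)I\le C_1+\kappa C_2.
\]
If $u$ is stable, then $I=0$ and so $u\equiv0$. In general, $I$ and $\E(g)$ are bounded independently of $\lambda$. As $\lambda\to\infty$ we have $w\uparrow1$, so $\E(|u|^p\mathbf 1_\Omega)<\infty$ and
\[
\E(|u|^p)\le\E(|u|^p\mathbf 1_\Omega)+2C_1<\infty.
\]
Apply the inequality in \eqref{pot} to $|u|^p\mathbf 1_{B_T}$ and let $T\to\infty$. By \eqref{M} and monotone convergence,
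\[
\int\frac{u^2}{|x|^{2m}}\le\int\frac{(G*|u|^p)^2}{|x|^{2m}}\le C\,\E(|u|^p)<\infty.\qedhere
\]
\end{proof}

\begin{proof}[The proof of Theorem \ref{th1}]
If $p<p_S$, then $\delta<0$, and we let $R\to\infty$ in the last estimate of Lemma \ref{cacc}. If $p_S\le p<p_c$, we apply Theorem \ref{main}.
\end{proof}

\section{Finite Morse index solutions}

The three parts of Theorem \ref{th2} now follow together from the Pohozaev identity.

\begin{proof}[The proof of Theorem \ref{th2}]
In each case $1<p<p_c$, and
\[
\sum_{i\ge1}e(2^iR_0)<\infty.
\]
For $p<p_S$ this follows from the second estimate in \eqref{e}, since $\delta<0$. For $p\ge p_S$ it follows from the first estimate in \eqref{e} and Theorem \ref{main}. In particular $\nabla^mu\in L^2(\R^n)$, $u\in L^{p+1}(\R^n)$, and $e(R)\to0$ along $R=2^iR_0$.

Test \eqref{LE} with $\eta_Ru$ and with $\eta_R\,x\cdot\nabla u$, integrating by parts $m$ times. Every term in which a derivative falls on $\eta_R$ is supported in $A_R$ and contains derivatives of $u$ of order at most $m$. By the Cauchy-Schwarz inequality and $|\nabla^j\eta_R|\le CR^{-j}$, each such term is $O(e(R))$. The first test function gives
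\begin{equation}\label{P1}
\int\eta_R|\nabla^mu|^2=\int\eta_R|u|^{p+1}+O(e(R)).
\end{equation}
For the second, we use the pointwise identities
\begin{align*}
\nabla^mu\cdot\nabla^m(x\cdot\nabla u)&=m|\nabla^mu|^2+\tfrac12\,x\cdot\nabla|\nabla^mu|^2,\\
|u|^{p-1}u\;x\cdot\nabla u&=\tfrac1{p+1}\,x\cdot\nabla|u|^{p+1},
\end{align*}
and integrate by parts once more. This gives
\begin{equation}\label{P2}
\frac{n-2m}2\int\eta_R|\nabla^mu|^2=\frac n{p+1}\int\eta_R|u|^{p+1}+O(e(R)).
\end{equation}
Letting $R=2^iR_0\to\infty$ in \eqref{P1} and \eqref{P2}, we find
\[
\int|\nabla^mu|^2=\int|u|^{p+1}<\infty,\qquad\Big(\frac{n-2m}2-\frac n{p+1}\Big)\int|u|^{p+1}=0.
\]
The factor in parentheses vanishes only for $p=p_S$. This proves (1), (2) and the first assertion of (3).

Finally, for even $m$, the test with $\eta_Ru$ can also be written as
\[
\int\Delta^{m/2}u\,\Delta^{m/2}(\eta_Ru)=\int\eta_R|u|^{p+1}.
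\]
Hence \eqref{P1} holds with $\Delta^{m/2}u$ in place of $\nabla^mu$, and the same limit gives the last assertion of (3).
\end{proof}

\begin{thebibliography}{99}

\bibitem{A} S. Agmon, \emph{Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations}, Mathematical Notes 29, Princeton University Press, 1982.

\bibitem{DDWW} J. D\'avila, L. Dupaigne, K. Wang, J. Wei, A monotonicity formula and a Liouville-type theorem for a fourth order supercritical problem, \emph{Adv. Math.} {\bf 258} (2014), 240--285.

\bibitem{F} A. Farina, On the classification of solutions of the Lane-Emden equation on unbounded domains of $\R^N$, \emph{J. Math. Pures Appl.} {\bf 87} (2007), 537--561.

\bibitem{H} A. Harrabi, Interpolation inequality and some applications, arXiv:2105.04058.

\bibitem{JL} D. D. Joseph, T. S. Lundgren, Quasilinear Dirichlet problems driven by positive sources, \emph{Arch. Rational Mech. Anal.} {\bf 49} (1972/73), 241--269.

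\bibitem{LLZ} K. Li, H. Lu, Z. Zhang, Classification for stable solutions of the H\'enon-Lane-Emden system, arXiv:2612.33227.

\bibitem{LYZ} X. Li, M. Yang, X. Zhou, Sharp stability thresholds and finite Morse index solutions of the Hartree equation, arXiv:2612.49919.

\bibitem{LWZ3} S. Luo, J. Wei, W. Zou, On the triharmonic Lane-Emden equation, arXiv:1607.04719.

\bibitem{LWZ4} S. Luo, J. Wei, W. Zou, On finite Morse index solutions to the quadharmonic Lane-Emden equation, arXiv:1609.01269.

\bibitem{LWZh} S. Luo, J. Wei, W. Zou, Decomposition of polyharmonic operator and classification of homogeneous stable solutions, \emph{Proc. Amer. Math. Soc.} {\bf 149} (2021).

\bibitem{LWZm} S. Luo, J. Wei, W. Zou, Monotonicity formula and classification of stable solutions to polyharmonic Lane-Emden equations, \emph{Int. Math. Res. Not.} (2022).

\bibitem{WY} J. Wei, D. Ye, Liouville theorems for stable solutions of biharmonic problem, \emph{Math. Ann.} {\bf 356} (2013), 1599--1612.

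\bibitem{Y} D. Yafaev, Sharp constants in the Hardy-Rellich inequalities, \emph{J. Funct. Anal.} {\bf 168} (1999), 121--144.

\end{thebibliography}

\end{document}
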